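\documentclass[aps,nofootinbib,amsmath,amssymb]{revtex4-1}
\usepackage{hyperref}

\begin{document}
\title{Exothermic isospin-violating dark matter after PICO-60 and XENON1T:\\
a bound for every halo and every mass splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive two inequalities that turn a dark matter (DM) recoil rate in one nucleus into a guaranteed rate in a heavier and in a lighter nucleus. They hold for every velocity distribution and do not contain the mass splitting. We use them to bound the signal of exothermic isospin-violating DM in CDMS-Si, simultaneously for all halos, all splittings $\delta\le0$, all complex $f_n/f_p$ and all mediator masses. For DM masses up to 5~GeV, PICO-60 and XENON1T data allow at most 1.01 silicon recoils (90\% CL) in the energy range of the three CDMS-Si events, \emph{before any selection cut}. At the average acceptance quoted by CDMS, about 14 are needed to explain the excess. The bound covers the xenon-phobic exothermic window that earlier halo-independent analyses left open. Somewhat weaker bounds hold up to 10~GeV and under more conservative treatments of the data.
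\end{abstract}
\maketitle

The silicon detectors of CDMS~II (CDMS-Si) recorded three nuclear-recoil candidates, at 8.2, 9.5 and 12.3~keV, in 140.2~kg-days, with an estimated background of about 0.6 events or less~\cite{CDMSSi}. Ordinary elastic scattering of dark matter (DM) is excluded as their origin by searches with other targets. A comparison of different targets depends, however, on the kinematics, on the couplings and on the local velocity distribution, and each of these can be chosen to favor silicon.

Two mechanisms have been central. Exothermic scattering~\cite{Graham} favors light nuclei, and isospin-violating DM (IVDM) with $f_n/f_p\approx-0.7$ nearly decouples from xenon~\cite{Feng}. Chen \emph{et al.}~\cite{Chen} found that the two together, with $\delta=-50$ or $-200$~keV, reconciled CDMS-Si with the null results of 2014 in the standard halo. Related solutions appeared in Refs.~\cite{GGH,Scopel}, and a light mediator was added in Ref.~\cite{Geng1}. Geng, Huang and Lee later found that LUX, PandaX-II, XENON1T and PICO-60 severely constrain or exclude almost all the models they examined~\cite{Geng2}. The strongest halo-independent study known to us is that of Witte and Gelmini~\cite{WG}. They found that models with $f_n/f_p=-0.7$, $\delta\lesssim-200$~keV and masses near 1.1--1.3~GeV remain marginally viable for nonstandard halos, and concluded that an experiment comparable to LZ or PICO-250 would be needed to rule them out.

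Halo-independent methods usually compare experiments at equal minimum speed $v_{\min}$~\cite{FLW,Bozorgnia}. This matching depends on the DM mass and on the splitting, so it must be repeated point by point in parameter space. Our strategy is to give up equality of $v_{\min}$. We decompose the halo into streams, as in Ref.~\cite{FIW}, and for each stream map every allowed silicon recoil to an allowed recoil in another nucleus. We first obtain two kinematic inequalities, which to our knowledge are new. We then minimize over the couplings exactly and apply the result to data. All numbers follow from the displayed formulas by hand arithmetic.

Consider nonrelativistic scattering $\chi_1+T\to\chi_2+T$ on a nucleus of mass $m_T$. Let $m_\chi$ be the DM mass, $\delta=m_2-m_1$ the splitting, $\mu_T$ the DM--nucleus reduced mass and $x=q^2=2m_TE_R$. Since $v_{\min}=|\delta+x/2\mu_T|/\sqrt{x}$, a particle of speed $v$ can transfer exactly those $x$ that lie in $I(\mu_T,v)$, where
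\begin{equation}
I(\mu,v)=\Big\{x>0:\ \Big(\delta+\frac{x}{2\mu}\Big)^2\le v^2x\Big\}.
\label{I}
\end{equation}
We take the spin-independent cross section to be
\begin{equation}
\frac{d\sigma_T}{dE_R}=\frac{m_T}{2}\,h(v)\,C_T\,F_T^2(x)\,G(x),
\qquad C_T=|Zf_p+(A-Z)f_n|^2 .
\label{xs}
\end{equation}
Here $f_p$ and $f_n$ are complex constants, $F_T$ is the Helm form factor~\cite{LS}, and $h\ge0$ and $G>0$ do not depend on the target. We require only that, for some $a,b\ge0$,
\begin{equation}
\lambda^{-a}\le \frac{G(\lambda x)}{G(x)}\le\lambda^{b}\qquad\text{for all }\lambda\ge1 .
\label{G}
\end{equation}
The contact interaction of Refs.~\cite{Chen,WG} has $h\propto v^{-2}$ and $a=b=0$. A mediator of any mass $m_\phi$ has $G\propto(x+m_\phi^2)^{-2}$, which satisfies Eq.~(\ref{G}) with $a=2$, $b=0$.

The rate per nucleus of recoils with energy in a window $W$ is $C_TJ_T(W)$, where
\begin{equation}
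J_T(W)=\int d\nu(v)\int_{I(\mu_T,v)\,\cap\,2m_TW}dx\;G(x)F_T^2(x),
\qquad d\nu=\frac{\rho_\chi}{4m_\chi}\,v\,h(v)f(\mathbf v)\,d^3v .
\label{J}
\end{equation}
The time-averaged velocity distribution $f$ is assumed to be the same for all experiments. Otherwise we use only that $d\nu$ is a positive measure. For two nuclei $T$ and $T'$ we define
\begin{equation}
\tau=\frac{m_\chi+m_T}{m_\chi+m_{T'}},\qquad
\kappa=\frac{\mu_{T'}}{\mu_T}=\frac{m_{T'}}{m_T}\,\tau .
\end{equation}

Our first inequality concerns a heavier target. \emph{If $m_{T'}\ge m_T$, then for every halo and every $\delta$ of either sign,}
\begin{equation}
J_{T'}(\tau W)\ \ge\ \kappa^{1-a}\,\Phi\;J_T(W),
\label{heavy}
\end{equation}
\emph{where $\Phi$ is the minimum of $F_{T'}^2$ on the window $\tau W$.}

To prove it, note that $\kappa\ge1$ and let $x\in I(\mu_T,v)$. Then
\begin{equation}
\Big(\delta+\frac{\kappa x}{2\mu_{T'}}\Big)^2=\Big(\delta+\frac{x}{2\mu_T}\Big)^2\le v^2x\le v^2\kappa x ,
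\end{equation}
so $x'=\kappa x$ lies in $I(\mu_{T'},v)$. Its recoil energy is $\kappa x/2m_{T'}=\tau E_R$. We restrict the inner integral of $J_{T'}(\tau W)$ to these points and change variables. Since $dx'=\kappa\,dx$, $G(x')\ge\kappa^{-a}G(x)$ and $F_{T'}^2(x')\ge\Phi\ge\Phi F_T^2(x)$, Eq.~(\ref{heavy}) holds for each $v$. Integration over $d\nu$ completes the proof.

Our second inequality concerns a lighter target. \emph{If $m_{T'}\le m_T$ and $W=[E_1,E_2]$ lies below the first zero of $F_T$, then for every halo and every $\delta\le0$,}
\begin{equation}
J_{T'}\Big(\Big[\kappa\tau E_1,\ \frac{m_T}{m_{T'}}E_2\Big]\Big)\ \ge\ \kappa^{2+2b}\,J_T(W).
\label{light}
\end{equation}

Now $\kappa\le1$, and we match recoils at equal center-of-mass angle. Let $p=\mu_Tv$ and $k=(p^2+2\mu_T|\delta|)^{1/2}$ be the incoming and outgoing momenta. Equation~(\ref{I}) reads $|q^2+p^2-k^2|\le2pq$, that is, $k-p\le q\le k+p$. Thus $I(\mu_T,v)$ is swept out by
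\begin{equation}
x(c)=(k-p)^2+2pk\,(1-c),\qquad -1\le c\le1 .
\label{angle}
\end{equation}
Let $p'$, $k'$ and $x'(c)$ be the same quantities for $T'$. We have $p'=\kappa p$ and $k'^2=\kappa^2p^2+\kappa(k^2-p^2)$, so $\kappa k\le k'\le k$. It follows that $\kappa^2pk\le p'k'\le pk$ and $k'-p'\ge\kappa(k-p)$. Also $k'-p'\le k-p$, because
\begin{equation}
k-p=\frac{2|\delta|}{v+\sqrt{v^2+2|\delta|/\mu_T}}
\end{equation}
is nondecreasing in $\mu_T$. Comparing Eq.~(\ref{angle}) term by term gives
\begin{equation}
\kappa^2x(c)\le x'(c)\le x(c),\qquad \frac{dx'}{dx}=\frac{p'k'}{pk}\ge\kappa^2 .
\end{equation}
The first relation places the image of $W$ inside the window of Eq.~(\ref{light}), and with Eq.~(\ref{G}) it gives $G(x')\ge\kappa^{2b}G(x)$. It also gives $F_{T'}(x')\ge F_T(x)$, since below its first zero the Helm form factor decreases with both $q$ and the nuclear radius. Changing variables in Eq.~(\ref{J}) proves Eq.~(\ref{light}).

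These results leave little room for improvement. For $\delta<0$ and $v\to0$ the spectrum is a line at $|\delta|m_\chi/(m_\chi+m_T)$~\cite{Graham}, so $E_R\to\tau E_R$ is the only energy map that can work for all halos. (Reference~\cite{Blennow} used the positions of this one feature in two targets to determine $m_\chi$ and $|\delta|$; Eq.~(\ref{heavy}) controls the whole spectrum.) Apart from form factors, Eq.~(\ref{heavy}) is an equality for $G\propto x^{-a}$ and a sufficiently fast stream. Likewise, Eq.~(\ref{light}) is an equality for elastic contact scattering when $W$ contains the whole spectrum.

We now turn to isospin violation. For an element with isotopic number fractions $r_i$, put $Q=\sum_ir_iC_i$, and let $\Gamma(W)=\sum_ir_iC_iJ_i(W)$ be the mean rate per nucleus. Suppose that Eq.~(\ref{heavy}) or (\ref{light}) gives $J_i(W')\ge\gamma J_j(W)$ for every isotope $i$ of this element and every silicon isotope $j$. Then
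\begin{equation}
\Gamma(W')\ \ge\ \gamma\,Q\,\max_jJ_j(W)\ \ge\ \gamma\,\frac{Q}{Q_{\rm Si}}\,\Gamma_{\rm Si}(W).
\label{element}
\end{equation}
If the neutron number has mean $\bar n$ and variance $V$, then $Q=|Zf_p+\bar nf_n|^2+V|f_n|^2$. Natural abundances give $(Z,\bar n,V)=(54,77.388,4.610)$ for xenon, $(14,14.109,0.159)$ for silicon and $(9,10,0)$ for fluorine. In terms of $u=54f_p+77.388f_n$,
\begin{align}
Q_{\rm Xe}&=|u|^2+4.610|f_n|^2&&=(1,\ 0,\ 4.610),\nonumber\\
Q_{\rm F}&=|\tfrac16u-2.898f_n|^2&&=(0.02778,\ -0.4830,\ 8.398),\\
Q_{\rm Si}&=|\tfrac7{27}u-5.955f_n|^2+0.159|f_n|^2&&=(0.06722,\ -1.5439,\ 35.62),\nonumber
\end{align}
where $(c_1,c_2,c_3)$ stands for $c_1|u|^2+2c_2\,{\rm Re}(uf_n^*)+c_3|f_n|^2$. Such a form is nonnegative if $c_1>0$ and $c_1c_3>c_2^2$. Hence, for all complex couplings,
\begin{align}
Q_{\rm Xe}-0.128\,Q_{\rm Si}&=(0.991,\ 0.198,\ 0.051)\ge0,\label{q1}\\
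8.4\,Q_{\rm F}+2.38\,Q_{\rm Xe}-2.28\,Q_{\rm Si}&=(2.460,\ -0.537,\ 0.30)\ge0,\label{q2}\\
18.5\,Q_{\rm F}+0.6\,Q_{\rm Xe}-4.24\,Q_{\rm Si}&=(0.829,\ -2.389,\ 7.10)\ge0.\label{q3}
\end{align}
Equation~(\ref{q1}) is the familiar limit that the spread of isotopes places on the suppression of xenon~\cite{Feng}. The other two state that fluorine and xenon cannot be suppressed together.

We next combine these inequalities with data, taking $\delta\le0$, $a=2$ and $b=0$. Let $N$ be the expected number of DM-induced silicon recoils in 140.2~kg-days, before any cut, with true energy in $W=[7.8,13.5]$~keV. Let $S_P$ be the expected signal in the 1167~kg-day PICO-60 run with ${\rm C_3F_8}$, which we take to be fully efficient for fluorine recoils above 6~keV, as in Ref.~\cite{WG}. Let $S_X$ be the expected signal in the 0.6~tonne-year low-threshold search of XENON1T, and let $\epsilon_X$ be a lower bound on its acceptance over the xenon window defined below. Counting nuclei in Eq.~(\ref{element}) gives
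\begin{align}
S_P&\ge\alpha\,\frac{Q_{\rm F}}{Q_{\rm Si}}\,N,&
\alpha&=\frac{1167}{140.2}\cdot\frac{8\times28.109}{188}\,\kappa_{\rm F}^2=9.956\,\kappa_{\rm F}^2,\label{SP}\\
S_X&\ge\beta\,\frac{Q_{\rm Xe}}{Q_{\rm Si}}\,N,&
\beta&=\frac{219150}{140.2}\cdot\frac{28.109}{131.388}\,\frac{\epsilon_X\Phi}{\kappa_{\rm Xe}}=334.4\,\frac{\epsilon_X\Phi}{\kappa_{\rm Xe}}.\label{SX}
\end{align}
Here $\kappa_{\rm F}$ and $\kappa_{\rm Xe}$ refer to the least favorable pairs, $^{30}{\rm Si}\to{}^{19}{\rm F}$ and $^{28}{\rm Si}\to{}^{136}{\rm Xe}$. The xenon window is the union of $\tau W$ over all pairs, and its lower edge is never below $7.8\times28/136>1.6$~keV. From $\sin y/y\ge1-y^2/6$ and a xenon rms radius below 4.9~fm we obtain $\Phi\ge[1-x_{\max}(4.9~{\rm fm})^2/6]^2$, where $x_{\max}$ is the largest value of $\kappa x$. The other quantities all become less favorable as $m_\chi$ grows, so it suffices to evaluate them at the top of a mass range. Table~\ref{tab1} does this for two cases.

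\begin{table}[h]
\caption{Worst-case coefficients, rounded in the conservative direction. $E_{\rm F}$ is the lowest fluorine recoil energy in the image of $W$.}
\label{tab1}
\begin{ruledtabular}
\begin{tabular}{cccccccccc}
Case&$m_\chi$ (GeV)&$\kappa_{\rm F}^2$&$E_{\rm F}$ (keV)&Xe window (keV)&$\kappa_{\rm Xe}$&$x_{\max}$ (MeV$^2$)&$\Phi$&$\epsilon_X$&$(\alpha,\beta)$\\ \hline
A&$\le5$&0.844&9.9&1.6--3.7&1.147&856&0.83&5\%&$(8.4,\ 12.0)$\\
B&$\le10$&0.752&8.9&1.6--4.1&1.283&950&0.81&1\%&$(7.48,\ 2.1)$
\end{tabular}
\end{ruledtabular}
\end{table}

PICO-60 observed no event. XENON1T observed 6, with 7.49 expected from backgrounds and solar neutrinos. The ratio $\Lambda$ of the Poisson likelihood without DM to that with DM therefore obeys
\begin{equation}
\ln\Lambda=S_P+S_X-6\ln\Big(1+\frac{S_X}{7.49}\Big)\ \ge\ S_P+0.1989\,S_X .
\label{LR}
\end{equation}
If a DM model is true, the expectation of $\Lambda$ is at most one, so by Markov's inequality $\Lambda>10$ has probability at most 10\%. Rejecting models with $\Lambda>10$ is thus a valid 90\% CL test, with no asymptotic approximation. In case~A, Eqs.~(\ref{q2}) and (\ref{SP})--(\ref{LR}) give $\ln\Lambda\ge2.28N$. We arrive at our main bound:
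\begin{equation}
\boxed{\,N\le1.01\quad(90\%~{\rm CL})\,}
\label{main}
\end{equation}
\emph{for $m_\chi\le5$~GeV and every halo, every $\delta\le0$, every $f_n/f_p$ and every mediator mass.} In case~B, Eq.~(\ref{q3}) multiplied by $7.48/18.5$ gives $\ln\Lambda\ge1.71N$, and so $N\le1.35$. The right side of Eq.~(\ref{LR}) is linear in the signals. The same bounds therefore hold for the total signal of any mixture of such particles, each with its own mass, splitting, couplings and halo.

For $f_n/f_p=-0.7$, the value used in Refs.~\cite{Chen,WG}, no xenon input is needed. Here $Q_{\rm F}/Q_{\rm Si}=0.234$. We may also enlarge $W$ to the whole CDMS-Si range of 7--100~keV, because $\kappa\tau\times7$~keV exceeds 6~keV for $m_\chi\le40$~GeV. The PICO-60 limit $S_P\le\ln10$ then gives
\begin{equation}
N(7\text{--}100~{\rm keV})\le\frac{0.99}{\kappa_{\rm F}^2}\le
\begin{cases}1.05,&m_\chi\le1.3~{\rm GeV},\\ 1.13,&m_\chi\le3.5~{\rm GeV},\\ 1.8,&m_\chi\le40~{\rm GeV}.\end{cases}
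\label{picoonly}
\end{equation}
This uses the same PICO-60 data and detector model as Ref.~\cite{WG}. There, a halo function survives if it stays inside a pointwise confidence band and below a pointwise limit, each point of which is computed from a single step function. A function that follows such a limit over a range of speeds can still predict too many events in total. Equation~(\ref{picoonly}) constrains that total.

A later PICO-60 run observed three events, and Eq.~(\ref{LR}) relies on the nominal XENON1T background. We therefore also give bounds that use the complete PICO-60 exposure of 2571~kg-days and subtract no background in either experiment. The individual 90\% Poisson limits are $S_P\le6.68$ and $S_X\le10.53$, and $\alpha$ becomes 18.5 in case~A and 16.47 in case~B. Equation~(\ref{q3}) gives
\begin{equation}
S_P+0.05\,S_X\ge4.24\,N\quad({\rm A}),\qquad S_P+0.26\,S_X\ge3.77\,N\quad({\rm B}).
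\end{equation}
A model that respects both limits thus has $N\le1.70$ or $N\le2.5$, respectively. Table~\ref{tab2} collects the results.

\begin{table}[h]
\caption{Upper bounds on $N$ for all halos, $\delta\le0$, couplings and mediator masses. Parentheses give the accepted CDMS-Si events for an average acceptance $\bar\epsilon=0.167$.}
\label{tab2}
\begin{ruledtabular}
\begin{tabular}{ccc}
Case&Likelihood test, Eq.~(\ref{LR})&Complete PICO-60 exposure, no subtraction\\ \hline
A&1.01 (0.17)&1.70 (0.29)\\
B&1.35 (0.23)&2.5 (0.42)
\end{tabular}
\end{ruledtabular}
\end{table}

Under Eq.~(\ref{main}), even a perfectly efficient silicon detector would record three DM recoils in $W$ with probability below 9\%. The real detector accepts $\bar\epsilon N$ events on average, where $\bar\epsilon$ is its spectrum-averaged acceptance. For a 10~GeV particle, whose recoils lie at similar energies, CDMS quotes an effective exposure of 23.4~kg-days, or $\bar\epsilon=0.167$. At that acceptance the excess of about 2.4 events requires $N\approx14$. Merely reaching the 90\% lower limit on the mean for three observed events, 1.10, requires 0.48 signal events above a background of 0.62, or $N\approx2.9$. Every entry of Table~\ref{tab2} is smaller. Since $\bar\epsilon$ depends somewhat on the spectrum, we also give the acceptance needed to reach 0.48 events. It is at least 0.47 under Eq.~(\ref{main}), and at least 0.35, 0.28 and 0.19 for the three weaker bounds. Only the last, which combines all the pessimistic choices, is marginal.

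Several possibilities lie outside these numerical bounds. Momentum-suppressed couplings have $b>0$, which multiplies $\alpha$ by $\kappa_{\rm F}^{2b}$. Heavier DM still obeys Eqs.~(\ref{heavy}) and (\ref{light}), but a bound for all couplings then needs xenon acceptances above 4~keV, which we have not evaluated. For endothermic scattering only Eq.~(\ref{heavy}) applies. Together with Eq.~(\ref{q1}), it guarantees at least $250N$ xenon recoils between 1.6 and 4.1~keV in 5.7~tonne-years, for $m_\chi\le10$~GeV and either sign of $\delta$. LZ observed 19 events in that exposure~\cite{LZ}, corresponding to a Poisson limit of 25.9. Hence $N\le0.11/\epsilon_{\rm LZ}$, where $\epsilon_{\rm LZ}$ is the minimum LZ efficiency in this window.

Interactions not of the form (\ref{xs}) are not covered. These include spin-dependent couplings, nuclear resonances, two-body currents~\cite{CGO}, and interfering mediators that make $f_n/f_p$ depend on $q$.

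We close by listing the inputs and the assumptions made about each experiment. No efficiency curve was digitized.
\begin{enumerate}
\item\underline{\bf CDMS-Si}:~~The exposures and event energies are from Ref.~\cite{CDMSSi}. The background of 0.62 adds the central surface-event estimate (0.41) to the upper limits for neutrons (0.13) and $^{206}$Pb (0.08), and we assign all of it to $W$. This window contains the three events on the original energy scale and after the upward shift of about 5\% indicated by Ref.~\cite{CDMSscale}. We neglect migration across its edges due to the resolution of about 0.35~keV.

\item\underline{\bf PICO-60}:~~The first run had 1167~kg-days and no candidate~\cite{PICO1}. The second had 1404~kg-days at a lower threshold and three candidates~\cite{PICO2}. A fluorine efficiency that steps to unity at 6~keV reproduces the published first-run limit~\cite{WG}, and the measured efficiency reaches 50\% by 3.7~keV in both runs~\cite{PICOeff}. The recoils used in Table~\ref{tab1} lie above 8.9~keV. Carbon recoils are omitted, which weakens the bounds.

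\item\underline{\bf XENON1T}:~~Reference~\cite{X1T} reports 6 events, with 5.38 expected from backgrounds and 2.11 from $^8$B neutrinos. It states that 5\% of recoils are detected at its threshold of 1.6~keV. Case~A assumes that the acceptance stays at or above this threshold value up to 3.7~keV. Case~B assumes only 1\% up to 4.1~keV, to allow for the upper cuts of the search region. Equation~(\ref{picoonly}) uses neither assumption.

\item\underline{\bf Nuclear data}:~~We use $m_T=0.9315A$~GeV. The abundances in percent~\cite{IUPAC} are 92.223, 4.685 and 3.092 for silicon with $A=28,29,30$. For xenon they are 0.095, 0.089, 1.910, 26.401, 4.071, 21.232, 26.909, 10.436 and 8.857 for $A=124$, 126, 128, 129, 130, 131, 132, 134 and 136.
\end{enumerate}

In summary, a spin-independent elastic or exothermic signal in silicon forces calculable minimum signals in fluorine and xenon, whatever the halo and the splitting, and no choice of $f_n/f_p$ hides both. For masses up to 5~GeV, which include the window left open in Ref.~\cite{WG}, the stated inputs limit DM to between one and two recoils before cuts in the energy range of the CDMS-Si events. At the acceptance quoted by CDMS this is about an order of magnitude too few, so exothermic IVDM in this mass range no longer explains the excess.

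\end{document}
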